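\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\maB}{\mathcal B}
\newcommand{\maC}{\mathcal C}
\newcommand{\maF}{\mathcal F}
\newcommand{\maH}{\mathcal H}
\newcommand{\maK}{\mathcal K}
\newcommand{\maR}{\mathcal R}
\newcommand{\maU}{\mathcal U}
\newcommand{\maW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
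\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\tM}{\widetilde M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Fredholm conditions on sums of isotypical components]{Fredholm conditions for invariant operators on arbitrary sums of isotypical components}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a classical pseudodifferential operator on a closed manifold that commutes with the action of a compact Lie group $G$, and let $\Lambda$ be any set of irreducible representations of $G$. We prove that the restriction of $P$ to the sum of the isotypical components indexed by $\Lambda$ is Fredholm exactly when $P$ is \emph{$\Lambda$-elliptic}. This is a pointwise condition on the principal symbol. It involves the moment map, the directions in which $\Lambda$ goes to infinity, and the polynomials on the symplectic slices of the cotangent bundle. We also compute the essential norm of the restriction. No assumption is made on the action or on $\Lambda$. The case of one representation is the subject of a theorem of Baldare, C\^ome, and Nistor.
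\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $G$ is a compact Lie group, not necessarily connected, with a smooth isometric action on a closed riemannian manifold $M$ of positive dimension. We consider hermitian $G$-vector bundles $E_0,E_1\to M$ and an invariant classical pseudodifferential operator $P\in\psi^m(M;E_0,E_1)^G$. Let $\Lambda$ be an arbitrary subset of the unitary dual $\widehat G$. For a unitary $G$-module $V$, we write $V_\alpha$ for its $\alpha$-isotypical component and $V_\Lambda$ for the closed span of the $V_\alpha$, $\alpha\in\Lambda$. The operator $P$ restricts to
\begin{equation}\label{eq.def.P}
  \pi_\Lambda(P) : H^s(M;E_0)_\Lambda \to H^{s-m}(M;E_1)_\Lambda ,
\end{equation}
and our aim is to decide when this map is Fredholm.

Baldare, C\^ome, and Nistor \cite{BCN} treated the case $\Lambda=\{\alpha\}$. For $\Lambda=\widehat G$, the answer is ordinary ellipticity. An infinite set $\Lambda$ cannot be handled one representation at a time, since almost all the maps $\pi_\alpha(P)$, $\alpha\in\Lambda$, must be invertible with \emph{uniformly bounded} inverses. On a homogeneous space, for instance, every $\pi_\alpha(P)$ acts between finite dimensional spaces and is Fredholm whatever $P$ is.

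The statement requires some notation. Lie algebras are denoted by gothic letters, and $\fg$ carries a $G$-invariant inner product. The moment map $\mu:T^*M\to\fg^*$ is given by
\[
  \mu(\xi)(Y) = \mu^Y(\xi) := -\xi\Big(\tfrac{d}{dt}\big|_{t=0}\exp(tY)x\Big),
  \qquad \xi\in T_x^*M,\ Y\in\fg .
\]
To a unit covector $\xi\in S_x^*M$ we attach the following objects.
\begin{itemize}
\item The element $\nu:=\mu(\xi)$ and the isotropy groups $H:=G_\xi\subset L:=G_\nu$.
\item The sum $\fn\subset\fg_\CC$ of the eigenspaces of $-i\ad Z$ with positive eigenvalues, where $\nu=\langle Z,\cdot\,\rangle$, and the parabolic subalgebra $\fq:=\fl_\CC\oplus\fn$. For $\alpha\in\widehat G$, the vectors of $\alpha$ killed by $\fn$ form an $L$-module $\alpha^{\fn}$.
\item The complex $H$-module $N_\xi$ determined, up to isomorphism, by
\begin{equation}\label{eq.def.N}
  N_\xi\oplus\fq/\fh_\CC \,\cong\, T_xM\otimes\CC .
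\end{equation}
It exists by Lemma \ref{lem.N}, and it is a model for the symplectic slice of $T^*M$ at $\xi$. We write $\CC[N_\xi]$ for the $H$-module of holomorphic polynomials on it.
\end{itemize}
Given $\beta_k\in\widehat L$ and positive numbers $h_k\to0$, we write $h_k\beta_k\to\nu$ if
\[
  \|h_k\,d\beta_k(Y)-i\nu(Y)\|\to0 \quad\text{for all } Y\in\fl .
\]
Let $\Omega^\Lambda_M$ be the set of pairs $(\xi,\rho)$, with $\xi\in S^*M$ and $\rho\in\widehat G_\xi$, for which there exist $\alpha_k\in\Lambda$ (repetitions allowed), irreducible $L$-submodules $\beta_k\subset\alpha_k^{\fn}$, and positive numbers $h_k\to0$ such that
\begin{equation}\label{eq.def.Omega}
  h_k\beta_k\to\mu(\xi)
  \qquad\text{and}\qquad
  \Hom_{G_\xi}\big(\beta_k,\ \CC[N_\xi]\otimes\rho\big)\neq0
  \ \text{ for all } k .
\end{equation}
This set is $G$-invariant and does not depend on the bundles.

\begin{definition}\label{def.elliptic}
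The \emph{$\Lambda$-principal symbol} of $P$ assigns to $(\xi,\rho)\in\Omega_M^\Lambda$, $\xi\in S_x^*M$, the restriction
\[
  \sigma_m^\Lambda(P)(\xi,\rho) : (E_{0x})_\rho\to (E_{1x})_\rho
\]
of $\sigma_m(P)(\xi)$ to the $\rho$-isotypical components. We call $P$ \emph{$\Lambda$-elliptic} if all these linear maps are bijective.
\end{definition}

Here is our main result.

\begin{theorem}\label{thm.main}
Let $m,s\in\RR$, $P\in\psi^m(M;E_0,E_1)^G$, and let $\Lambda\subset\widehat G$ be any subset. Then
\[
  \pi_\Lambda(P) : H^s(M;E_0)_\Lambda \to H^{s-m}(M;E_1)_\Lambda
\]
is Fredholm if and only if $P$ is $\Lambda$-elliptic. For $m=s=0$, its essential norm is the supremum of $\|\sigma_0^\Lambda(P)\|$ over $\Omega^\Lambda_M$ (zero if this set is empty).
\end{theorem}

When $\Lambda$ is finite, the first condition in \eqref{eq.def.Omega} forces $\mu(\xi)=0$, and the second becomes a condition on a minimal isotropy group. We then recover the criterion of \cite{BCN}, with a precision on which minimal isotropy group has to be used (Corollary \ref{cor.finite} and Remark \ref{rem.conj}). When the minimal isotropy group is central, for instance when $G$ is abelian or the action is generically free, only asymptotic cones matter (Corollary \ref{cor.central}). In general they do not suffice: translating $\Lambda$ by a root can change the ellipticity condition (Example \ref{ex.SU2}).

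The results of \cite{BCN} were preceded by those of \cite{BCLN1,BCLN2} for finite groups, and they refine the theory of transversally elliptic operators \cite{Atiyah}. They were followed by a local principle \cite{Baldare} and by applications to operators with shifts \cite{BSS}. The Fredholm criteria for restrictions in these papers concern one isotypical component at a time. Infinite families of representations have been studied for other purposes. We mention the ladders of \cite{GSt,GU}, under regularity assumptions on the moment map, and the slowly growing families of \cite{KR}. We know of no earlier Fredholm criterion for a general $\Lambda$.

From \cite{BCLN2,BCN} we take the reduction to a question on primitive ideals. Our solution of that question is different from theirs. We pass to a Grauert tube by a theorem of Boutet de Monvel \cite{BdM}; see \cite{GP} for another equivariant use of these tubes. We then work with a holomorphic slice, in the spirit of \cite{Sjamaar}, and with the classical construction of peak functions by $\bar\partial$-estimates. The link between asymptotic cones of representations and microlocal supports goes back to Kashiwara and Vergne \cite{KV}. Modules of the type $\CC[N_\xi]\otimes\rho$ appear in Paradan's formula for stable multiplicities \cite{Paradan}, which concerns a ray of weights whose reduced space is a point.

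\section{Background material}

We fix $\xi\in S_x^*M$ and keep the notation $\nu,Z,H,L,\fn,\fq$ of the Introduction. Note that $\nu$ vanishes on $\fh$, and that its complex linear extension vanishes on $\fn$ and $\bar\fn$.

\subsection{Three lemmas on representations}

Choose a maximal torus $T$ of the identity component $G^0$ with $Z\in\ft$, and positive roots for which $\nu$ is dominant. Let $\delta$ be half their sum. Weights are regarded as elements of $\ft^*\subset\fg^*$, with $Y\in\ft$ acting by $i\lambda(Y)$. The highest weights of a $G$-module or of an $L$-module are those of its restriction to $G^0$ or $L^0$. An $L^0$-highest weight vector in $\alpha^{\fn}$ is a $G^0$-highest weight vector. Every component of $G$ contains an element that normalizes $T$ and preserves the positive roots. We call such elements \emph{adapted}.

\begin{lemma}\label{lem.weights}
Let $\alpha_k\in\widehat G$ and let $h_k\to0$ be positive.
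\begin{enumerate}[(i)]
\item Suppose that $\alpha_k$ has a highest weight $\lambda_k$ with $h_k\lambda_k\to\nu'\in G\nu$. Then there are irreducible $L$-submodules $\beta_k\subset\alpha_k^{\fn}$ with $h_k\beta_k\to\nu$.
\item Suppose that $\beta_k\subset\alpha_k^{\fn}$ are irreducible and $h_k\beta_k\to\nu$. Then, for large $k$, the only $\alpha\in\widehat G$ such that $\beta_k$ occurs in $\alpha^{\fn}$ is $\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For some adapted $g$, the elements $g\nu'$ and $\nu$ are $G^0$-conjugate. Both are dominant, so they are equal. Replacing $\lambda_k$ with the highest weight $g\lambda_k$, we may assume that $\nu'=\nu$. Let $\beta_k$ be an irreducible summand of $\alpha_k^{\fn}$ having $\lambda_k$ as a highest weight. Its weights lie in the convex hull of the orbit of $\lambda_k$ under the normalizer of $T$ in $L$. As $L$ fixes $\nu$, each of these weights $\lambda$ satisfies $|h_k\lambda-\nu|\le|h_k\lambda_k-\nu|$. Every element of $\fl$ is $L$-conjugate to an element of $\ft$, so $h_k\beta_k\to\nu$.

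(ii) Let $\iota:\beta_k\to\alpha^{\fn}$ be an isometric $L$-map and put $a(g):=\iota^*\alpha(g)\iota$. A nonzero matrix coefficient determines an irreducible representation, so it suffices to show that $a$ depends only on $\beta_k$. We have $\fn\iota=0$ and $\iota^*\bar\fn=0$. By the Poincar\'e--Birkhoff--Witt theorem, $\beta_k$ determines the Taylor series of $a$ at the identity, hence the restriction of $a$ to $G^0$, and hence its restriction to $G^0L$.

Any other component has the form $gG^0$, with $g$ adapted and $g\nu\ne\nu$. Let $V$ be the $G^0$-module generated by $\iota(\beta_k)$. Its highest weights are those of $\beta_k$, so they have the form $h_k^{-1}(\nu+o(1))$. Those of $gV$ have the form $h_k^{-1}(g\nu+o(1))$. Thus $V\perp gV$ once $k$ exceeds a bound independent of $\alpha$, and then $a=0$ on $gG^0$.
\end{proof}

On a unitary $G$-module $\bigoplus_\alpha\alpha\otimes V^\alpha$, let $\Pi^{\fn}$ be the orthogonal projection onto $\bigoplus_\alpha\alpha^{\fn}\otimes V^\alpha$. It commutes with $L$.

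\begin{lemma}\label{lem.gap}
Let $(C_j)$ be a basis of $\fn$. There is $c>0$ such that every smooth vector $u$ of every unitary $G$-module satisfies
$\|u-\Pi^{\fn}u\|^2\le c\sum_j\|C_j\cdot u\|^2$.
\end{lemma}

\begin{proof}
We may take for the $C_j$ root vectors, normalized by means of the Killing form of $[\fg,\fg]$. Let $(\cdot,\cdot)$ be the corresponding form on the restrictions of weights to $\ft\cap[\fg,\fg]$. Consider an irreducible $L^0$-module of highest weight $\lambda'$ inside an irreducible $G^0$-module of highest weight $\lambda$. Comparing the two Casimir operators, we see that $2\sum_jC_j^*C_j$ acts on it by
$(\lambda,\lambda+2\delta)-(\lambda',\lambda'+2\delta)$.
The form is rational on the weight lattice, so these numbers lie in a fixed discrete subgroup of $\RR$. The nonzero eigenvalues of $\sum_jC_j^*C_j\ge0$ are therefore bounded away from zero, and its kernel in $\alpha$ is $\alpha^{\fn}$.
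\end{proof}

For $\tau\in\widehat H$, let $|\tau|:=\sup\{\|d\tau(Y)\| : Y\in\fh,\ |Y|\le1\}$. A subscript $d$ indicates homogeneous polynomials of degree $d$.

\begin{lemma}\label{lem.degree}
Let $N$ and $\rho$ be finite dimensional $H$-modules. There is $c>0$ such that every $\tau\in\widehat H$ that occurs in $\CC[N]\otimes\rho$ occurs in $\CC[N]_d\otimes\rho$ for some $d\le c(1+|\tau|)$.
\end{lemma}

\begin{proof}
In this proof, weights refer to a maximal torus of $H^0$, and $\fu\subset\fh_\CC$ is the sum of the positive root spaces. By the theorem of Had\v ziev and Grosshans \cite[Theorem 9.4]{Grosshans}, the algebra of $\fu$-invariant polynomials on a finite dimensional $H^0$-module is finitely generated. Apply this to $N\oplus\rho^*$ and choose generators that are bihomogeneous weight vectors. Those of degree $0$ and $1$ in the second variable are homogeneous weight vectors $a_1,\dots,a_r\in\CC[N]^{\fu}$ of positive degree and $b_1,\dots,b_{r'}\in(\CC[N]\otimes\rho)^{\fu}$. The monomials $a^nb_j$, $n\in\NN^r$, span $(\CC[N]\otimes\rho)^{\fu}$.

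Let $I\subset\CC[N]$ be the ideal generated by the $H$-invariants without constant term, and let $d$ be the lowest degree in which $\tau$ occurs. The module $I_d\otimes\rho$ is a quotient of a sum of modules $\CC[N]_{d'}\otimes\rho$ with $d'<d$, so it does not contain $\tau$. Hence there is a monomial $a^nb_j$ of degree $d$, with $a^n\notin I$, whose weight is a highest weight of $\tau$. Let $\wt(n)$ be the weight of $a^n$, which is linear in $n$. It remains to show that $|n|\le c(1+|\wt(n)|)$ whenever $a^n\notin I$.

If this fails, there are $n_k$ with $a^{n_k}\notin I$, $|n_k|\to\infty$, and $n_k/|n_k|\to n_\infty$, where $\wt(n_\infty)=0$. Since weights lie in a lattice, there is $n'\in\NN^r$ with the same support as $n_\infty$ and with $\wt(n')=0$. Then $a^{n'}$ is a highest weight vector of weight zero, so it is $H^0$-invariant. It is a root of $\prod_{g\in H/H^0}(t-g\,a^{n'})$, whose nonleading coefficients belong to $I$. So a power of $a^{n'}$ lies in $I$. This power divides $a^{n_k}$ for large $k$, a contradiction.
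\end{proof}

\subsection{Grauert tubes and Toeplitz operators}

We may assume that $M$ and the action are real analytic \cite{Illman} and, by averaging, that the invariant metric is real analytic. Changing the metric is harmless, since \eqref{eq.def.Omega} is insensitive to a positive rescaling of $\xi$. Let $\theta=\sum\xi_j\,dx_j$ be the canonical one-form of $T^*M$, and put
\[
  \varphi(z):=\tfrac12(|z|^2-1),\qquad
  \tM:=\{z\in T^*M : |z|<2\},\qquad D:=\{\varphi<0\} .
\]
Let $X:=\partial D=S^*M$, with its Liouville measure. We use the following known result.

\begin{theorem}\label{thm.BdM}
After the metric of $M$ is multiplied by a large constant, the following statements hold.
\begin{enumerate}[(i)]
\item There is a $G$-invariant complex structure $J$ on $\tM$ for which $\varphi$ is strictly plurisubharmonic and $\theta=-d\varphi\circ J$. Thus $\omega:=d\theta$ is a K\"ahler form, with metric $\langle v,v'\rangle=\omega(v,Jv')$.
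\item The eigenfunctions of the Laplacian $\Delta$ of $M$ extend holomorphically to $\tM$. They span a dense subspace of the Hardy space $\maH\subset L^2(X)$ of boundary values of holomorphic functions on $D$.
\item There is a $G$-equivariant unitary operator $U:L^2(M)\to\maH$ with the following property. If $a\in\maC^\infty(X)$ and $T_a$ is the compression to $\maH$ of multiplication by $a$, then $U^*T_aU$ is a pseudodifferential operator of order zero with principal symbol $a$.
\end{enumerate}
\end{theorem}

In (i), $J$ is the adapted complex structure of \cite{GS,LS}. Our sign convention is that $z\in T_x^*M$ corresponds to the point $\exp_x(-iz)$ of the complexification of $M$. Boutet de Monvel's theorem \cite{BdM}, proved in detail in \cite{Lebeau}, says that $e^{-\sqrt\Delta}$ followed by analytic continuation is an isomorphism $S:H^{-(\dim M-1)/4}(M)\to\maH$, and likewise for all tubes of small enough radius. This gives (ii). Moreover, $S^*T_aS$ is pseudodifferential, and its principal symbol is $a$ times that of the elliptic operator $S^*S$ \cite[Sections 2 and 3]{Zelditch}. So $U:=S(S^*S)^{-1/2}$ satisfies (iii); see also \cite[Section 6]{Deleporte}. All these constructions commute with isometries.

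Let $Y^\sharp$ be the vector field on $\tM$ generated by $Y\in\fg$. For $C=Y'+iY\in\fg_\CC$, put $\Im C:=Y$, $C^\sharp:=Y'^\sharp+JY^\sharp$, and $C\xi:=C^\sharp(\xi)$. Since $\mu^Y=-\theta(Y^\sharp)$, and since $\theta$ and $\varphi$ are invariant,
\begin{equation}\label{eq.moment}
  d\mu^Y=\omega(Y^\sharp,\cdot\,),\qquad C^\sharp\varphi=\mu^{\Im C}.
\end{equation}
Extend the inner product of $\fg$ bilinearly. The equivariance of $\mu$ gives
\begin{equation}\label{eq.kappa}
  \kappa(C):=\omega(Y\xi,Y'\xi)=\nu([Y,Y'])=\tfrac12\big\langle-i[Z,C],\bar C\big\rangle .
\end{equation}
For $C\in\fq$ we thus have $\kappa(C)\ge0$, with equality only if $C\in\fl_\CC$.

\begin{lemma}\label{lem.N}
The complex linear map $\fq\to T_\xi\tM$, $C\mapsto C\xi$, has kernel $\fh_\CC$. The orthogonal complement $N$ of its range $\fq\xi$ satisfies \eqref{eq.def.N}.
\end{lemma}

\begin{proof}
The first assertion follows from $|C\xi|^2=|Y'\xi|^2+|Y\xi|^2+2\kappa(C)$. The vertical subspace $T_x^*M\subset T_\xi\tM$ is lagrangian, hence totally real, and it is $H$-invariant. Therefore $T_\xi\tM\cong T_xM\otimes\CC$ as complex $H$-modules.
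\end{proof}

\subsection{The symbol algebra}

Let $W$ be a finite dimensional unitary $G$-module and $A:=\maC(X;\End(W))^G$. For $\rho\in\widehat G_\xi$ with $W_\rho\ne0$, evaluation at $\xi$ defines a surjective morphism onto a simple algebra,
\[
  \pi_{(\xi,\rho)}:A\to\End(W_\rho)^{G_\xi},\qquad
  \pi_{(\xi,\rho)}(\sigma):=\sigma(\xi)|_{W_\rho}.
\]
The kernels of these morphisms are the primitive ideals of $A$, because an irreducible representation restricts to a character of the central subalgebra $\maC(X/G)$; compare \cite{BCLN2,BCN}.

We identify $L^2(M;W)$ with $\maH_W:=\maH\otimes W$ by means of $U$. A sequence of unit vectors $e_k\in\maH_W$ \emph{concentrates} on a closed subset of $X$ if the integral of $|e_k|^2$ outside any neighborhood of that subset tends to zero. If $e_k\to0$ weakly and $B\in\psi^0(M;W)$, then Theorem \ref{thm.BdM}(iii), applied to the symbol of $B^*B$, gives
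\begin{equation}\label{eq.defect}
  \|Be_k\|^2-\int_X|\sigma_0(B)e_k|^2\ \to\ 0 .
\end{equation}

\section{Primitive ideals and the proof of Theorem \ref{thm.main}}

For $\sigma\in A$, let $\maR^\Lambda(\sigma)$ be the class of $\pi_\Lambda(T_\sigma)$ in the Calkin algebra of $(\maH_W)_\Lambda$. By Theorem \ref{thm.BdM}(iii), $\maR^\Lambda$ is a morphism of $C^*$-algebras, and $\maR^\Lambda(\sigma_0(B))$ is the class of $\pi_\Lambda(B)$ for all $B\in\psi^0(M;W)^G$. As in \cite{BCN}, everything comes down to finding $\Prim(A/\ker\maR^\Lambda)$.

\begin{problem}
Determine the set $\Xi^\Lambda(W)$ of pairs $(\xi,\rho)$ such that $W_\rho\neq0$ and $\pi_{(\xi,\rho)}$ vanishes on $\ker\maR^\Lambda$.
\end{problem}

We shall show that $\Xi^\Lambda(W)=\{(\xi,\rho)\in\Omega_M^\Lambda : W_\rho\ne0\}$.

\subsection{Calculation near the orbit \texorpdfstring{$L\xi$}{L xi}}

\subsubsection{A holomorphic slice}
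Let $\fm$ be the orthogonal complement of $\fh$ in $\fl$, and let $\fp:=i\fm\oplus\fn$. By Lemma \ref{lem.N},
\[
  T_\xi\tM=\fm\xi\oplus\fp\xi\oplus N\cong\fm\oplus\fp\oplus N .
\]
Linearize the action of $H$ holomorphically near $\xi$. This gives an $H$-equivariant holomorphic map $s$ from a ball of $N$ to $\tM$, with $s(0)=\xi$ and $ds_0$ the inclusion. Let $\exp(C)$ denote the time one flow of $C^\sharp$. The formula
\[
  \Phi[l,C,w]:=l\exp(C)s(w),\qquad [l,C,w]\in L\times_H(\fp\times N),\quad |C|,|w|<r,
\]
defines, for small $r<1$, a diffeomorphism onto an $L$-invariant neighborhood $\maU$ of $L\xi$ in $\tM$. Indeed, $\Phi$ is injective on the zero section and has bijective differential along it.

Let $V$ be a finite dimensional space with compatible actions of $L$ and $\fq$. We call a map $F:\maU\to V$ \emph{covariant} if it is holomorphic and $L$-equivariant, and if $C^\sharp F=CF$ for all $C\in\fq$. For an $H$-invariant polynomial $p$ on $N$, we define an $L$-invariant function on $\maU$ by
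\[
  \phi_p(\Phi[l,C,w]):=\nu(\Im C)+\Re p(w).
\]

\begin{lemma}\label{lem.slice}
If $r$ is small enough, the following statements hold for all $V$ and $p$.
\begin{enumerate}[(i)]
\item If $F$ is covariant, then $f:=F\circ s$ is holomorphic and $H$-equivariant, and
\begin{equation}\label{eq.extension}
  F(\Phi[l,C,w])=l\,e^{C}f(w).
\end{equation}
\item If $f:N\to V$ is holomorphic and $H$-equivariant, then \eqref{eq.extension} defines a covariant map.
\item The function $\phi_p$ is pluriharmonic, and $C^\sharp\phi_p=\nu(\Im C)$ for all $C\in\fq$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate the equation $C^\sharp F=CF$ along $t\mapsto\exp(tC)s(w)$.

In (ii), $F$ is clearly well defined and $L$-equivariant. Let $Q$ be the simply connected complex Lie group with Lie algebra $\fq$. The vector fields $C^\sharp$ integrate to a local holomorphic action of $Q$. The map $(q,w)\mapsto q\,s(w)$ is a holomorphic submersion near $(e,0)\in Q\times N$. Restrict it to a neighborhood of $(e,0)$ on which its fibers are connected. These fibers have complex dimension $\dim\fh$. Their tangent spaces are spanned over $\CC$ by the velocities of the curves $(q\exp(-tY),\exp(tY)w)$, $Y\in\fh$. The holomorphic map $(q,w)\mapsto qf(w)$ is constant on these curves. It therefore descends to a holomorphic map $F_0$ near $\xi$, which satisfies $C^\sharp F_0=CF_0$. Taking $q=\exp(Y)\exp(C)$, with small $Y\in\fm$ and $C\in\fp$, we see that $F_0=F$ on a neighborhood $\maU_0$ of $\xi$ that does not depend on $V$ or $f$. By equivariance, $F$ is covariant on $L\maU_0$. We choose $r$ so that $\maU\subset L\maU_0$.

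For (iii), let $\fq$ act on $\CC$ by the character $-i\nu$, which vanishes on $\fh$. The construction of $F_0$ applies to $f=e^p$, and $\phi_p=\log|F_0|$ on $\maU_0$. Since $\Re(-i\nu(C))=\nu(\Im C)$, the assertions hold on $\maU_0$. They hold on $\maU$ by $L$-invariance.
\end{proof}

We shall apply this to $V=\Hom(\beta,W)$, where $\beta\in\widehat L$ and $\fn$ acts by zero on $\beta$. An element $C\in\fg_\CC$ acts on a holomorphic $W$-valued function $u$ by
\begin{equation}\label{eq.action}
  C\cdot u=C_Wu-C^\sharp u ,
\end{equation}
where $C_W$ is its action on $W$. So a holomorphic map $F$ is covariant exactly when $v\mapsto F(\cdot)v$ is an $L$-map from $\beta$ to the functions killed by $\fn$. For $\rho\in\widehat H$, we define two subbundles of $\maU\times W$ by
\[
  \maW_z:=l\,e^{C_W}W_\rho,\qquad \maW'_z:=l\,e^{C_W}W_\rho^\perp,\qquad z=\Phi[l,C,w].
\]

\subsubsection{A peak function}

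\begin{lemma}\label{lem.peak}
There is an $H$-invariant polynomial $p$ on $N$, with $p(0)=0$, such that $\phi_p<\varphi$ on $\maU\smallsetminus L\xi$ if $r$ is small enough.
\end{lemma}

\begin{proof}
Let $p_1$ be the complex linear form on $N$ with $\Re p_1=d\varphi_\xi|_N$. It is $H$-invariant. Put $\Psi:=\varphi-\phi_{p_1}$. By \eqref{eq.moment} and Lemma \ref{lem.slice}(iii),
\begin{equation}\label{eq.CPsi}
  C^\sharp\Psi=\mu^{Y}-\nu(Y),\qquad C\in\fq,\ Y=\Im C .
\end{equation}
Thus $d\Psi_\xi$ vanishes on $\fq\xi$ as well as on $N$. Let $\maB$ be the Hessian of $\Psi$ at the critical point $\xi$. Since $\phi_{p_1}$ is pluriharmonic, we have $\omega=-d(d\Psi\circ J)$, and hence
\begin{equation}\label{eq.Levi}
  \maB(v,v)+\maB(Jv,Jv)=|v|^2 .
\end{equation}
Differentiating \eqref{eq.CPsi}, we obtain
\begin{equation}\label{eq.BC}
  \maB(C\xi,v)=\omega(Y\xi,v),\qquad \maB(C\xi,C\xi)=|Y\xi|^2+\kappa(C).
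\end{equation}
So $\fl\xi$ lies in the radical of $\maB$, and $\maB$ is positive definite on $\fp\xi$. Let $\maK$ be the $\maB$-orthogonal complement of $\fp\xi$. Then $T_\xi\tM=\maK\oplus\fp\xi$, and $\maB|_{\maK}$ induces an $H$-invariant real quadratic form $b$ on $\maK/\fl\xi\cong T_\xi\tM/\fq\xi\cong N$.

Let $v\in\maK$ have class $w\in N$. Write $Jv=v'+C\xi$, with $v'\in\maK$ and $C\in\fp$, and put $Y=\Im C$. The class of $v'$ is $iw$. By \eqref{eq.BC},
\[
  |Y\xi|^2+\kappa(C)=\maB(C\xi,C\xi)=\maB(C\xi,Jv)=\langle Y\xi,v\rangle .
\]
Together with \eqref{eq.Levi}, this gives
\[
  b(w)+b(iw)=|v|^2-\maB(C\xi,C\xi)=|v-Y\xi|^2+\kappa(C).
\]
The right side vanishes only if $C=iY$ with $Y\in\fm$ and $v=Y\xi$, and then $w=0$. Hence $b_+(w):=\frac12(b(w)+b(iw))$ is positive definite.

The form $b-b_+$ changes sign under $w\mapsto iw$, so it equals $2\Re p_2$ for an $H$-invariant holomorphic quadratic form $p_2$. Put $p:=p_1+p_2$. For $v\in\maK$ of class $w$ and any $C\in\fp$, the Hessian of $\varphi-\phi_p$ takes the value $b_+(w)+\maB(C\xi,C\xi)$ on $v+C\xi$. It is thus nonnegative, with kernel $\fl\xi$. The $L$-invariant function $\varphi-\phi_p$ vanishes on $L\xi$ together with its differential, so the lemma follows from Taylor's formula.
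\end{proof}

\subsection{The inclusion of \texorpdfstring{$\Xi^\Lambda$ in $\Omega^\Lambda_M$}{Xi in Omega}}

\begin{proposition}\label{prop.first}
If $(\xi,\rho)\in\Xi^\Lambda(W)$, then $(\xi,\rho)\in\Omega_M^\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\alpha_k$.}
Using a tube around $G\xi$ in $X$, choose $\sigma\in A$ such that $0\le\sigma\le1$, $\sigma(\xi)$ is the orthogonal projection onto $W_\rho$, and $\|\sigma(z)\|<1$ for $z\notin G\xi$. By hypothesis, $\|\maR^\Lambda(\sigma)\|=1$.

Let $\maF_k\subset\maH_W$ be the tensor product with $W$ of the span of the holomorphic extensions of the first $k$ eigenspaces of $\Delta$. The compression of $T_\sigma$ to $(\maF_k^\perp)_\Lambda$ is positive and $G$-invariant, and it has norm one. By Schur's lemma, there are $\alpha_k\in\Lambda$ and isometric $G$-maps $u_k:\alpha_k\to\maF_k^\perp$ such that the scalars $u_k^*T_\sigma u_k$ tend to $1$. Since $\bigcup_j\maF_j\cap\maF_k^\perp$ is dense in $\maF_k^\perp$, we may assume that the range of $u_k$ consists of functions holomorphic on $\tM$.

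For \emph{any} choice of unit vectors $v_k\in\alpha_k$, the sequence $e_k:=u_k(v_k)$ tends weakly to zero and satisfies
\begin{equation}\label{eq.to.one}
  \int_X\langle\sigma e_k,e_k\rangle\to1 .
\end{equation}
In particular, it concentrates on $G\xi$.

\smallskip
\emph{Step 2: choice of $\beta_k$ and $h_k$.}
We claim that, along a subsequence, there are $h_k\to0$, irreducible $\beta_k\subset\alpha_k^{\fn}$ with $h_k\beta_k\to\nu$, and unit vectors $v_k\in\beta_k$ such that $e_k$ concentrates on $L\xi$. If $\nu=0$, then $L=G$ and $\fn=0$, and we take $\beta_k=\alpha_k$ and $h_k\to0$ sufficiently fast.

Assume that $\nu\neq0$. Let $R:=(1+\Delta)^{-1/2}$, and let $(Y_j)$ be an orthonormal basis of $\fg$. An element $Y\in\fg$ acts on $\maC^\infty(M;W)$ as a differential operator with principal symbol $i\mu^Y$. The Casimir operator $-\sum Y_j^2$ acts on $\alpha_k$ by a scalar $c_k$. The operator $-\sum Y_j^2R^2$ has order zero and principal symbol $|\mu|^2$, which equals $|\nu|^2$ on $G\xi$. By \eqref{eq.defect},
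\[
  (c_kR^2-|\nu|^2)e_k\to0 .
\]
Since $R$ is compact, this forces $c_k\to\infty$. Put $h_k:=|\nu|c_k^{-1/2}$. As $|t-1|\le|t^2-1|$ for $t\ge0$, we get $(h_k^{-1}R-1)e_k\to0$.

Now let $v_k$ be a highest weight vector, of weight $\lambda_k$. Since $|\lambda_k|^2\le c_k$, we may assume that $h_k\lambda_k$ converges to some $\nu'$. We have $\langle-iYv_k,v_k\rangle=\lambda_k(Y)$ for all $Y\in\fg$, and so
\[
  \sum_j\big\|(-iY_j-\lambda_k(Y_j))v_k\big\|^2=c_k-|\lambda_k|^2=2\langle\lambda_k,\delta\rangle=O(h_k^{-1}).
\]
The operator $h_kY$ has norm at most $|\nu||Y|$ on the $\alpha_k$-isotypical component, which $R$ preserves. Hence
\[
  (-iYR-\nu'(Y))e_k=-ih_kY(h_k^{-1}R-1)e_k+(-ih_kY-\nu'(Y))e_k\to0 .
\]
By \eqref{eq.defect}, $e_k$ concentrates on $G\xi\cap\mu^{-1}(\nu')$. This set is therefore not empty, that is, $\nu'\in G\nu$. Lemma \ref{lem.weights}(i) now provides the $\beta_k$. Repeat the argument of this paragraph with $v_k$ a highest weight vector of $\beta_k$. This time $\nu'=\nu$, and $e_k$ concentrates on $G\xi\cap\mu^{-1}(\nu)=L\xi$. The claim is proved.

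\smallskip
\emph{Step 3: the condition on the slice.}
Define the covariant map $F_k:\maU\to\Hom(\beta_k,W)$ by $F_k(z)v:=u_k(v)(z)$. Suppose that $\Hom_H(\beta_k,\CC[N]\otimes\rho)=0$ for infinitely many $k$. For these $k$, all the homogeneous Taylor terms of the $W_\rho$-component of $F_k\circ s$ vanish. So this component vanishes on the whole ball $|w|<r$. By \eqref{eq.extension}, $e_k(z)\in\maW'_z$ for all $z\in\maU$. But $\sigma(z)$ vanishes on $\maW'_z$ for $z\in L\xi$, and $e_k$ concentrates on $L\xi$. Thus $\sigma e_k\to0$ along these $k$, which contradicts \eqref{eq.to.one}. Therefore \eqref{eq.def.Omega} holds after we discard finitely many terms.
\end{proof}

\subsection{The opposite inclusion}

\begin{proposition}\label{prop.second}
If $(\xi,\rho)\in\Omega_M^\Lambda$ and $W_\rho\ne0$, then $(\xi,\rho)\in\Xi^\Lambda(W)$.
\end{proposition}

\begin{proof}
Let $\alpha_k,\beta_k,h_k$ be as in \eqref{eq.def.Omega}, and let $p$ and $\maU$ be as in Lemma \ref{lem.peak}.

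\smallskip
\emph{Step 1: local construction.}
Since $\nu$ vanishes on $\fh$, the irreducible $H$-submodules $\tau$ of $\beta_k$ satisfy $|\tau|=o(h_k^{-1})$, uniformly in $\tau$. By Lemma \ref{lem.degree}, there are $H$-equivariant homogeneous polynomial maps
\[
  f_k:N\to\Hom(\beta_k,W_\rho),\qquad d_k:=\deg f_k=o(h_k^{-1}),\qquad \sup_{|w|\le1}\|f_k(w)\|=1 .
\]
Let $F_k$ be the covariant extension of $e^{p/h_k}f_k$ given by Lemma \ref{lem.slice}(ii). If $z=\Phi[l,C,w]$ and $C\in iY+\fn$, with $Y\in\fm$, then
\[
  F_k(z)=e^{p(w)/h_k}\;l\,e^{C_W}f_k(w)\,e^{-i\,d\beta_k(Y)}\,\beta_k(l)^{-1}.
\]
The eigenvalues of the self-adjoint operator $-i\,d\beta_k(Y)$ are $(\nu(Y)+o(1))/h_k$. So the range of $F_k(z)$ lies in $\maW_z$ and, uniformly on $\maU$,
\begin{equation}\label{eq.size}
  \|F_k(z)\|=\|f_k(w)\|\,\exp\big((\phi_p(z)+o(1))/h_k\big).
\end{equation}

\smallskip
\emph{Step 2: correction to global holomorphic functions.}
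Let $\chi\in\maC_c^\infty(\maU)$ be $L$-invariant and equal to $1$ near $L\xi$. By Lemma \ref{lem.peak}, there is $\epsilon_0\in(0,1)$ such that $\phi_p\le\varphi-4\epsilon_0$ on the support of $d\chi$. Let $D':=\{\varphi<\epsilon_0\}$. By \eqref{eq.size}, $F_k=O(e^{-\epsilon_0/h_k})$ on a fixed neighborhood of $\overline{D'}\cap\operatorname{supp}d\chi$. By the Cauchy estimates, each derivative of $F_k$ satisfies such a bound on this compact set.

Let $\mathbf B$ be the Bergman projection of $L^2(D';W)$. For $v\in\beta_k$, put
\[
  u_k(v):=\mathbf B(\chi F_kv),\qquad r_k(v):=\chi F_kv-u_k(v).
\]
The map $u_k$ is $L$-equivariant, and $\bar\partial r_k(v)=(\bar\partial\chi)F_kv$. The domain $D'$ is a relatively compact sublevel set of a strictly plurisubharmonic function. H\"ormander's estimate \cite{Hormander,Demailly} therefore gives $\|r_k(v)\|_{L^2(D')}\le c\|\bar\partial r_k(v)\|_{L^2(D')}$, with $c$ depending only on $D'$. Interior elliptic estimates for $\bar\partial$ on functions then yield, uniformly in unit vectors $v$,
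\begin{equation}\label{eq.error}
  \|r_k(v)\|_{\maC^1(\overline D)}=O(e^{-\epsilon_0/h_k}).
\end{equation}
For $C\in\fn$, formula \eqref{eq.action} and the covariance of $F_k$ give
\begin{equation}\label{eq.almost}
  C\cdot u_k(v)=-(C^\sharp\chi)F_kv-(C_W-C^\sharp)r_k(v)=O(e^{-\epsilon_0/h_k})\quad\text{on }X .
\end{equation}

\smallskip
\emph{Step 3: a lower bound.}
By Schur's lemma, $m_k:=\|u_k(v)\|_{L^2(X)}$ is the same for all unit vectors $v\in\beta_k$. We claim that, for every $\epsilon>0$,
\begin{equation}\label{eq.lower}
  m_k\ge e^{-3\epsilon/h_k}\quad\text{for large }k .
\end{equation}
We may assume that $2\epsilon<\epsilon_0$. Since $\xi\in\partial D$ and $\phi_p(\xi)=0$, there is a compact set
\[
  O=\{\Phi[l_0,C_0,w] : |w-w_0|\le t\}\subset D,\qquad 0<t<1,
\]
on which $\chi=1$ and $\phi_p>-\epsilon$. The unit ball of $N$ lies in the ball $|w-w_0|\le2$. The Bernstein--Walsh inequality, applied on complex lines through $w_0$, gives
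\[
  \sup_{|w-w_0|\le t}\|f_k(w)\|\ge(t/2)^{d_k}=e^{-o(1)/h_k}.
\]
By \eqref{eq.size} and \eqref{eq.error}, for large $k$ there is a unit vector $v$ with $\sup_O|u_k(v)|\ge\frac12e^{-2\epsilon/h_k}$. Holomorphic functions are harmonic for the K\"ahler metric, so the Poisson formula gives $\sup_O|u_k(v)|\le c_O\,m_k$. This proves \eqref{eq.lower}.

\smallskip
\emph{Step 4: the test sequence.}
Choose unit vectors $v_k\in\beta_k$ and put $e_k:=u_k(v_k)/m_k\in\maH_W$. By \eqref{eq.error} and \eqref{eq.lower},
\begin{equation}\label{eq.close}
  \|e_k-m_k^{-1}\chi F_kv_k\|_{L^2(X)}\to0 .
\end{equation}
We have $\phi_p<0$ on $(X\cap\maU)\smallsetminus L\xi$. Hence \eqref{eq.size}, \eqref{eq.lower}, and \eqref{eq.close} show that $e_k$ concentrates on $L\xi$.

The sequence $e_k$ tends weakly to zero. If $\nu\ne0$, this is because its $L$-type $\beta_k$ eventually leaves every finite subset of $\widehat L$. If $\nu=0$, then $L\xi$ is tangent to the kernel of the contact form $\theta|_X$, so $e_k$ concentrates on a set of measure zero.

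By \eqref{eq.almost}, \eqref{eq.lower}, and Lemma \ref{lem.gap}, we have $e_k-\Pi^{\fn}e_k\to0$. The map $\Pi^{\fn}u_k$ is $L$-equivariant, so its $\alpha$-isotypical part vanishes unless $\beta_k$ occurs in $\alpha^{\fn}$. By Lemma \ref{lem.weights}(ii), $\Pi^{\fn}e_k\in(\maH_W)_{\alpha_k}\subset(\maH_W)_\Lambda$ for large $k$. Consequently,
\begin{equation}\label{eq.compact}
  T_\sigma e_k\to0\quad\text{for all }\sigma\in\ker\maR^\Lambda .
\end{equation}

Suppose finally that $\pi_{(\xi,\rho)}$ does not vanish on the ideal $\ker\maR^\Lambda$. Then it maps this ideal onto the simple algebra $\End(W_\rho)^H$. So some $\sigma\in\ker\maR^\Lambda$ is the identity on $\maW_z$ for all $z\in L\xi$. Since $F_kv_k$ is a section of $\maW$ and $e_k$ concentrates on $L\xi$, \eqref{eq.close} gives $(\sigma-1)e_k\to0$. Hence $\|T_\sigma e_k\|\to1$, which contradicts \eqref{eq.compact}.
\end{proof}

\subsection{End of the proof}

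Propositions \ref{prop.first} and \ref{prop.second} solve our problem.

\begin{theorem}\label{thm.prim}
For all $\Lambda$ and $W$, we have $\Xi^\Lambda(W)=\{(\xi,\rho)\in\Omega^\Lambda_M : W_\rho\neq0\}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Composing $P$ with powers of $1+\nabla^*\nabla$, for invariant connections $\nabla$, we reduce to $m=s=0$. For a suitable $W$, the bundles $E_0$ and $E_1$ embed equivariantly in $M\times W$ \cite{Segal}, and the embeddings can be made isometric. Let $\mathsf p_0$ and $\mathsf p_1$ be the orthogonal projections onto their images. Extend $P$ by zero to an element of $\psi^0(M;W)^G$, with principal symbol $\sigma\in A$. The map \eqref{eq.def.P} is Fredholm if and only if both
\[
  \sigma^*\sigma+1-\mathsf p_0\qquad\text{and}\qquad\sigma\sigma^*+1-\mathsf p_1
\]
have invertible images under $\maR^\Lambda$, that is, are invertible in $A/\ker\maR^\Lambda$. An element of a unital $C^*$-algebra is invertible exactly when it is invertible in every irreducible representation. By Theorem \ref{thm.prim}, the condition therefore says that $\sigma_0^\Lambda(P)(\xi,\rho)$ is injective and surjective for all $(\xi,\rho)\in\Omega_M^\Lambda$. Likewise, the essential norm $\|\maR^\Lambda(\sigma)\|$ is the supremum of $\|\pi_{(\xi,\rho)}(\sigma)\|$ over $\Xi^\Lambda(W)$.
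\end{proof}

\section{Calculation of \texorpdfstring{$\Omega_M^\Lambda$}{Omega} in particular cases}

\subsection{Transversal covectors}

Let $\mu(\xi)=0$. Then $\xi$ belongs to the conormal space $(T_G^*M)_x$ of the orbit $Gx$. Let $V_\xi$ be the orthogonal complement of $\fg_x\xi$ in this space, and let $K_\xi\subset G_\xi$ be a minimal isotropy group of the $G_\xi$-module $V_\xi$. By the slice theorem, applied twice, $K_\xi$ is also a minimal isotropy group for the action of $G$ near $x$.

\begin{corollary}\label{cor.finite}
If $\mu(\xi)=0$, then $(\xi,\rho)\in\Omega_M^\Lambda$ if and only if $\Hom_{K_\xi}(\alpha,\rho)\neq0$ for some $\alpha\in\Lambda$. If $\Lambda$ is finite, then $\Omega_M^\Lambda$ contains no other pairs.
\end{corollary}

\begin{proof}
Here $L=G$, $\fn=0$, and $N_\xi=V_\xi\otimes\CC$. So \eqref{eq.def.Omega} asks for some $\alpha\in\Lambda$ and a nonzero equivariant polynomial map $V_\xi\to\Hom(\alpha,\rho)$. Such a map is nonzero at some point with isotropy group $K_\xi$, where its value is $K_\xi$-invariant. Conversely, a nonzero $K_\xi$-invariant element defines an equivariant map on a principal orbit. We approximate this map by a polynomial one and average over $G_\xi$. The last assertion is clear.
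\end{proof}

\begin{remark}\label{rem.conj}
The definition in \cite{BCN} allows any $G$-conjugate of the minimal isotropy group that lies in $G_\xi$. These subgroups need not be conjugate in $G_\xi$, and one has to use $K_\xi$. For example, let $\Gamma=\langle a,b\rangle\cong(\ZZ/2)^2$, and let $G=\Gamma\rtimes\ZZ/2$, where the last factor exchanges $a$ and $b$. Let $M=G\times_\Gamma\mathbb T^2$, where $a$ acts trivially and $b$ acts by a reflection. Let $E$ be induced by the character $\rho$ with $\rho(a)=-1$ and $\rho(b)=1$. Then $L^2(M;E)^G=0$, so no condition may be imposed for the trivial representation. Yet a covector fixed by $b$ has isotropy group $\Gamma$, and $\rho$ is trivial on the conjugate $\langle b\rangle$ of $K_\xi=\langle a\rangle$.
\end{remark}

\subsection{Central minimal isotropy}

The \emph{asymptotic cone} $\As(\Lambda)\subset\fg^*$ is the union of the $G$-orbits of all limits $\lim h_k\lambda_k$, where $h_k\to0^+$ and $\lambda_k$ is a highest weight of an element of $\Lambda$. By Lemma \ref{lem.weights}(i), the first condition in \eqref{eq.def.Omega} can be met exactly when $\mu(\xi)\in\As(\Lambda)$.

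\begin{corollary}\label{cor.central}
Assume that $M/G$ is connected and that the minimal isotropy group $K$ is central in $G$. Let $\Lambda_\rho$ be the set of $\alpha\in\Lambda$ on which $K$ acts by the same character as on $\rho$. Then
\[
  \Omega^\Lambda_M=\{(\xi,\rho) : \mu(\xi)\in\As(\Lambda_\rho)\}.
\]
In particular, if $K$ is trivial, then $\pi_\Lambda(P)$ is Fredholm if and only if $\sigma_m(P)$ is invertible on $S^*M\cap\mu^{-1}(\As(\Lambda))$.
\end{corollary}

\begin{proof}
The group $K$ acts trivially on $M$, hence on $N_\xi$. This shows that the left side is contained in the right side, and that the two agree over covectors with isotropy group $K$.

Let now $\mu(\xi)\in\As(\Lambda_\rho)$, and let $G\times_{G_x}V$ be a tube around $x$. The covectors at $[e,v]$ are the pairs $(\eta,\zeta)\in\fg^*\times V$ with $\eta(Y)=\langle\zeta,Yv\rangle$ for $Y\in\fg_x$, and $\mu(\eta,\zeta)=-\eta$. Write $\xi=(\eta,\zeta)$ at $v=0$, and choose $\zeta_j\to\zeta$ with isotropy group $K$. Since $\langle\zeta_j,Y\zeta_j\rangle=0$, the pair $(\eta,\zeta_j)$ is a covector at $[e,\zeta_j/j]$. After normalization, we obtain $\xi_j\to\xi$ with $G_{\xi_j}=K$ and $\mu(\xi_j)\in\As(\Lambda_\rho)$.

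Choose $W$ with $W_\rho\ne0$, and let $\rho_0$ be the character by which $K$ acts on $\rho$. By Theorem \ref{thm.prim}, every $\sigma\in\ker\maR^\Lambda$ satisfies $\sigma(\xi_j)W_{\rho_0}=0$. Hence $\sigma(\xi)$ vanishes on $W_{\rho_0}\supset W_\rho$, and so $(\xi,\rho)\in\Xi^\Lambda(W)\subset\Omega^\Lambda_M$.
\end{proof}

\subsection{Ladders and their translates}

\begin{example}
Let $G$ be connected, let $\lambda\ne0$ be a dominant weight, and let $\Lambda$ consist of the representations with highest weights $k\lambda$, $k\ge1$. Besides the pairs of Corollary \ref{cor.finite}, only covectors with $\mu(\xi)\in\RR_{>0}\lambda$ and their conjugates contribute. For such a covector, the modules $\alpha^{\fn}$ are the powers of the character $\chi_\lambda$ of $L$ with weight $\lambda$. This character has finite order on $G_\xi$. Hence $(\xi,\rho)\in\Omega_M^\Lambda$ if and only if $\CC[N_\xi]\otimes\rho$ contains a nonzero vector fixed by $G_\xi\cap\ker\chi_\lambda$.
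\end{example}

\begin{example}\label{ex.SU2}
Let $G=SU(2)^3$, and let $M=G/SU(2)$ be the quotient by the diagonal subgroup. Write $V_k$ for the $SU(2)$-module of highest weight $k$. For $n\in\ZZ$, put
\[
  \Lambda_n:=\{V_k\boxtimes V_k\boxtimes V_{2k-n} : k\ge|n|\}.
\]
All these sets have the same asymptotic cone. Its preimage in $S^*M$ is the orbit of a covector $\xi$ at the base point, with $\nu$ a positive multiple of $(1,1,-2)$. Here $L$ is the maximal torus and $H$ is the diagonal circle. The $H$-weights of $T_xM\otimes\CC$ are $2,2,0,0,-2,-2$, and those of $\fq/\fh_\CC$ are $2,2,0,0,-2$. So $\CC[N_\xi]$ has the weights $0,2,4,\dots$, while $\alpha^{\fn}$ has $H$-weight $n$ for every $\alpha\in\Lambda_n$. It follows that
\[
  \Omega_M^{\Lambda_n}=G\cdot\{(\xi,j) : j=n,\ n-2,\ n-4,\dots\}.
\]
These sets are pairwise distinct. If $E_0=E_1$ is the homogeneous bundle with fiber $V_1$, then $\sigma_m(P)(\xi)$ is a diagonal $2\times2$ matrix. The Fredholm property requires both diagonal entries to be nonzero for $\Lambda_1$, only the entry of weight $-1$ for $\Lambda_{-1}$, and neither of them for $\Lambda_{-3}$. In all three cases, both characters $\pm1$ of $H$ occur in every $\alpha\in\Lambda_n$. So the condition on $\CC[N_\xi]$ in \eqref{eq.def.Omega} cannot be replaced by a comparison of $\alpha$ and $\rho$ on a subgroup of $G_\xi$, as it can be for finite $\Lambda$.
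\end{example}

\end{document}
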